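\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the integral Chow groups of Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

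\begin{abstract}
Fu and Moonen computed the integral Chow groups of complex Gushel--Mukai varieties, with two exceptions: one-cycles on fourfolds and two-cycles on sixfolds.
We determine these two groups for all smooth Gushel--Mukai varieties.
Each is torsion-free, and is the direct sum of an integral homology group and the space of anti-invariant zero-cycles on the associated double EPW sextic, which may be singular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Algebraic cycles on Gushel--Mukai varieties}

Gushel--Mukai varieties of dimension $n\geq 3$ are the Fano varieties of Picard rank $1$, degree $10$ and index $n-2$.
They exist up to dimension $6$.
In dimensions $4$ and $6$ their middle cohomology is of $K3$ type, and they are related to double EPW sextics \cite{DK18,DK19}.

Zhou computed the integral Chow groups of Gushel--Mukai fivefolds \cite{Zho}, following the approach of Fu and Tian to cubic fivefolds \cite{FT19}.
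Fu and Moonen then computed all integral Chow groups of Gushel--Mukai varieties apart from the two that are infinite-dimensional \cite{FM24}.
These are
\[
\CH_r(X),\qquad \dim X=2r+2,\qquad r\in\{1,2\}.
\]

Both are understood much better with rational coefficients.
Zhang identified the homologically trivial one-cycles on a general fourfold with the anti-invariant zero-cycles on its dual double EPW sextic \cite{Zha24}.
Laterveer, Mazzanti and Vial recently related these groups to zero-cycles on a surface of lines \cite{LMV26}, and the motivic isomorphisms of \cite{FM24} carry such statements over to sixfolds.

These results do not see torsion.
In particular, they do not decide whether a homologically trivial integral cycle is algebraically trivial.
This is not a formality, as the torsion in the Griffiths group of a complex variety can be infinite \cite{Sch25}.

\subsection{The two remaining Chow groups}

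We show that no torsion occurs. There is no generality assumption, and special fourfolds are included.

\begin{theorem}[Theorems \ref{thm:griffiths} and \ref{thm:torsion}]\label{intro:main}
Let $X$ be a Gushel--Mukai variety of dimension $2r+2$, where $r\in\{1,2\}$.
\begin{enumerate}
\item Algebraic, homological and numerical equivalence agree on $\CH_r(X)$.
\item The group $\CH_r(X)_\hm$ is uniquely divisible. It is generated by differences of lines if $r=1$ and by differences of planes if $r=2$.
\item The cycle class map $\CH_r(X)\to H_{2r}(X,\ZZ)\cong\ZZ^r$ is surjective.
\end{enumerate}
In particular, $\CH_r(X)$ is torsion-free and $\CH_r(X)/m\cong H_{2r}(X,\ZZ/m)$ for all $m\geq1$.
\end{theorem}

The model for this statement is the group of one-cycles on a cubic fourfold, see \cite{She14,SY20}.
For one-cycles on other Fano complete intersections, see \cite{TZ14}.
Our proof treats curves and surfaces together. It rests on the following result, in which neither flatness nor smoothness is required.

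\begin{theorem}[Theorem \ref{thm:fibration}]\label{intro:fibration}
Let $r\in\{1,2\}$ and let $Z\subset\PP^m\times\PP^N$ be a closed subscheme, all of whose fibres over $\PP^m$ are quadrics in at least $2r+1$ variables.
Let $H$ and $h$ be the two hyperplane classes.
Then $z\in\CH_r(Z)$ is a sum of cycles contained in fibres if and only if
\[
\deg(H^ph^{r-p}\cdot z)=0\quad\text{for }1\leq p\leq r.
\]
\end{theorem}

We prove it by lifting rational equivalences from the base, writing each rational function as a norm from a field over which the quadric contains a linear space.
The use of norm groups in this way is familiar from the study of zero-cycles on quadric fibrations, see \cite{CTS93}.

\subsection{Relation to double EPW sextics}

Let $\tY$ be the double EPW sextic associated to $X$ and let $\iota$ be its covering involution.
We write $\CH_0(\tY)^-_\QQ$ for the $(-1)$-eigenspace of $\iota$.

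\begin{theorem}[Theorem \ref{thm:epw}]\label{intro:epw}
Let $X$ be a Gushel--Mukai variety of dimension $2r+2$, where $r\in\{1,2\}$.
Then there is an isomorphism of abelian groups
\[
\CH_r(X)\cong\ZZ^r\oplus\CH_0(\tY)^-_\QQ .
\]
\end{theorem}

When $\tY$ is smooth, the rational version of this statement is essentially contained in the works cited above, and the new content is Theorem~\ref{intro:main}.
However, $\tY$ can be singular although $X$ is smooth.
To cover this case, we extend the main theorem of \cite{LMV26} to singular double EPW sextics in Proposition~\ref{prop:singular}.

\subsection{Structure}

Section~\ref{sec:geometry} recalls the quadric fibration attached to a Gushel--Mukai variety and shows that the linear spaces in its fibres form a connected family.
Section~\ref{sec:fibrations} proves Theorem~\ref{intro:fibration} and can be read independently.
Theorem~\ref{intro:main} is deduced in Section~\ref{sec:griffiths}.
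In Section~\ref{sec:epw} we compute an incidence correspondence and prove Theorem~\ref{intro:epw}.

\subsection{Conventions}

The ground field is $\CC$ unless another field is named.
Chow groups are those of \cite{Ful98} and have \emph{integer} coefficients. A subscript $\QQ$ indicates rational coefficients.
A \emph{quadric in $d$ variables} over a field $K$ is the zero scheme in $\PP^{d-1}_K$ of a quadratic form, which may be degenerate or zero.
It is \emph{isotropic} if it has a $K$-point.
An \emph{$r$-plane} is a linear space of dimension $r$.

\section{The geometry of Gushel--Mukai varieties}\label{sec:geometry}

Let $V_5$ be a vector space of dimension $5$ and let $C\subset\PP(\CC\oplus\wedge^2V_5)$ be the cone over $\Gr(2,V_5)$.
A \emph{Gushel--Mukai variety} of dimension $n$ is a smooth $n$-dimensional intersection
\[
X=C\cap\{\ell_1=\dots=\ell_{6-n}=q=0\},
\]
where the $\ell_i$ are linear forms and $q$ is a quadratic form.
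It is \emph{ordinary} if some $\ell_i$ is non-zero at the vertex of $C$, and \emph{special} otherwise.
Being smooth, $X$ misses the vertex, so it maps to $\Gr(2,V_5)$.
Let $\mathcal U$ be the pullback of the tautological bundle and let $h=-c_1(\mathcal U)$ be the hyperplane class.

From now on $n=2r+2$ with $r\in\{1,2\}$. We use the following known facts.

\begin{theorem}[{\cite[Sec.~3]{DK19}, \cite[Sec.~4]{FM24}}]\label{thm:known}
The cohomology $H^*(X,\ZZ)$ is torsion-free and vanishes in odd degrees.
A basis of $H^{2r}(X,\ZZ)$ is given by $h$ if $r=1$, and by $h^2$ and $c_2(\mathcal U)$ if $r=2$.
Moreover, $\CH_i(X)\cong\ZZ$ for $0\leq i<r$.
\end{theorem}

\subsection{Lagrangian data and double EPW sextics}\label{subsec:data}

The results in this subsection can be found in \cite[Sec.~3 and App.~B]{DK18} and \cite{OG13}.
One associates to $X$ a six-dimensional space $V_6\supset V_5$ and a Lagrangian subspace $A\subset\wedge^3V_6$ without non-zero decomposable vectors.
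Conversely, such data define a sixfold if $A\cap\wedge^3V_5=0$, and an ordinary fourfold if this intersection is a line.
For fixed $A$, the first condition holds for a general hyperplane $V_5\subset V_6$. The second holds on a dense open subset of an irreducible sextic in $\PP(V_6^\vee)$.
This correspondence works in families \cite{DK20a}.

Consider the loci
\[
Y^{\geq k}=\{[v]\in\PP(V_6)\mid\dim\bigl(A\cap(v\wedge\wedge^2V_6)\bigr)\geq k\},\qquad Y^k=Y^{\geq k}\setminus Y^{\geq k+1}.
\]
Then $Y=Y^{\geq1}$ is an integral sextic, $Y^{\geq2}$ is a surface, and $Y^{\geq3}$ is finite. For general $A$, the set $Y^{\geq3}$ is empty.
The \emph{double EPW sextic} is a double cover $f\colon\tY\to Y$, \'etale over $Y^1$.
It is smooth away from the preimage of $Y^{\geq3}$.
Blowing up its singular points gives a resolution $\widehat Y\to\tY$, whose exceptional divisors are copies of the incidence variety in $\PP^2\times(\PP^2)^\vee$.

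\subsection{The quadric fibration}\label{subsec:fibration}

Let $\mathcal E$ be the vector bundle of rank $5$ on $\PP(V_5)$ with fibres $\mathcal E_v=\CC\oplus(v\wedge V_5)$.
Each $\PP(\mathcal E_v)$ lies in $C$, and a point $x\in X$ belongs to it exactly when $v\in\mathcal U_x$.
Hence
\[
Z=\PP_X(\mathcal U)\subset\PP(V_5)\times X
\]
is the subscheme of $\PP(\mathcal E)$ defined by the $\ell_i$ and $q$.
Denote its projections by
\[
\pi\colon Z\to X,\qquad\rho\colon Z\to\PP(V_5).
\]
The fibre of $\rho$ over any point, closed or not, is a quadric in at least $5-(6-n)=2r+1$ variables.

\begin{proposition}[{\cite[Prop.~4.5]{DK18}}]\label{prop:corank}
Let $X$ be a sixfold or an ordinary fourfold, and let $v\in\PP(V_5)\cap Y^k$.
Then $\rho^{-1}(v)$ is a quadric of corank $k$ in $2r+1$ variables.
The only exception is a single point $v_0$ in the case of a fourfold, over which the fibre is a quadric surface.
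\end{proposition}

\subsection{Linear spaces in the fibres}

Let $F(X)$ be the projective scheme parametrising $r$-planes in the fibres of $\rho$.
Debarre and Kuznetsov describe these linear spaces in \cite[Sec.~4]{DK19}.
In particular, they show that for a sixfold the map $F(X)\to\PP(V_5)$ factors as
\begin{equation}\label{eq:planes}
F(X)\to f^{-1}(\PP(V_5))\to\PP(V_5),
\end{equation}
where the first map is a $\PP^1$-bundle away from the preimage of $Y^{\geq3}$.
We need the following for every $X$, including those for which $F(X)$ is singular.

\begin{proposition}\label{prop:connected}
The scheme $F(X)$ is non-empty and connected.
\end{proposition}

\begin{proof}
Let $T$ be the vector space of all tuples $t=(\ell_1,\dots,\ell_{6-n},q)$, and let $G=\Gr(r+1,\mathcal E)$, which is smooth and irreducible of dimension $10$.
Let $\mathcal F\subset G\times T$ be the locus where the forms vanish on the $r$-plane.
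This is a vector bundle over $G$, hence irreducible, and it is proper over $T$.
Its fibre $\mathcal F_t$ is $F(X)$ whenever $t$ defines a Gushel--Mukai variety $X$.
As $T$ is normal, Stein factorisation shows that it suffices to treat a general $t$.

For such $t$, the Lagrangian data are general. Thus $Y^{\geq3}$ is empty, and $X$ is ordinary if $r=1$.
Let $V_4\subset V_5$ be a general hyperplane.
Then $V_4$ is also general as a subspace of $V_6$.
For $r=1$, this holds because a general line in $\PP(V_6^\vee)$ meets the sextic of Section~\ref{subsec:data} in general points.
By Bertini's theorem, $Y\cap\PP(V_4)$ is irreducible, and therefore so is the threefold $D=Y\cap\PP(V_5)$.
Moreover, $\PP(V_4)$ meets the surface $Y^2$ and misses $v_0$.
Hence there is a point $v_1\in D$ over which the fibre of $\rho$ has corank $2$ in $2r+1$ variables.
The $r$-planes in this fibre are parametrised by a point if $r=1$ and by a conic if $r=2$. In both cases they form a connected set.

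The scheme $F(X)$ is locally cut out in $G$ by $7$ equations if $r=1$ and by $6$ if $r=2$.
Each of its irreducible components thus has dimension at least $r+2$.
By Proposition~\ref{prop:corank}, the fibre of $F(X)\to\PP(V_5)$ over $v\neq v_0$ is empty if $v\notin D$ and has dimension $r-1$ if $v\in D$.
The fibre over $v_0$ has dimension at most $2$.
It follows that each component maps onto $D$.
All components therefore meet the connected fibre over $v_1$.
\end{proof}

\section{Cycles on quadric fibrations}\label{sec:fibrations}

In this section we move cycles on a quadric fibration into its closed fibres without introducing denominators.
The arithmetic input is the theorem of Tsen and Lang \cite{Lan52}: over a field of transcendence degree $t$ over $\CC$, every quadric in more than $2^t$ variables is isotropic.

\subsection{Quadrics over function fields}

\begin{lemma}\label{lem:quadrics}
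Let $Q$ be a quadric in $d$ variables over a field $K\supset\CC$.
\begin{enumerate}
\item If $d\geq3$ and $Q$ is isotropic, then $\deg\colon\CH_0(Q)\to\ZZ$ is an isomorphism.
\item If $d\geq5$ and $K$ has transcendence degree $1$, then $\deg\colon\CH_1(Q)\to\ZZ$ is an isomorphism.
\item Let $K=\CC$, $r\geq1$ and $d\geq2r+1$. If $Q$ is non-degenerate and $d=2r+1$, then $\CH_r(Q)$ is generated by $h^{r-1}\cdot[Q]$. Otherwise it is generated by $r$-planes.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two consequences of the localisation sequence.

Suppose that $Q$ has corank $c\geq1$.
On the reduced scheme, the complement of the vertex $\PP^{c-1}$ is a vector bundle of rank $c$ over a non-degenerate quadric $Q'$ in $d-c$ variables.
This gives an exact sequence
\begin{equation}\label{eq:cone}
\CH_j(\PP^{c-1})\to\CH_j(Q)\to\CH_{j-c}(Q')\to0,
\end{equation}
in which a cycle on $Q'$ is lifted by the cone over it.

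Suppose instead that $Q$ is non-degenerate and isotropic.
The tangent hyperplane section at a $K$-point is a quadric $Q''$ of corank $1$ in $d-1$ variables, and its complement is $\mathbb A^{d-2}$.
Hence $\CH_j(Q'')\to\CH_j(Q)$ is surjective for $j<d-2$.

These two facts show that the group in (1) is generated by the class of a single $K$-point.
For (2), suppose first that $c\geq2$. Then \eqref{eq:cone} shows that $\CH_1(Q)$ is generated by a line in the vertex.
If $c\leq1$, then $\CH_1(Q)$ is a quotient of $\CH_0(Q')$ for a quadric $Q'$ in at least $3$ variables.
This quadric is isotropic by the theorem of Tsen and Lang, so by (1) the group $\CH_1(Q)$ is again generated by a single line.

Part (3) is classical for non-degenerate quadrics.
The degenerate case follows from \eqref{eq:cone}, since $c\geq1$ implies $d-c\geq2(r-c)+2$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $1\leq p\leq r\leq2$, let $K$ be a field of transcendence degree $p+1$ over $\CC$, and let $Q$ be a quadric over $K$ in at least $2r+1$ variables.
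For every $u\in K^\times$ there is an extension $L/K$ of degree at most $2$ such that $Q_L$ contains an $(r-p)$-plane and $u$ is a norm from $L$.
\end{lemma}

\begin{proof}
Let $q$ be the form defining $Q$, and assume first that $p=r$.
If $q$ is isotropic, we take $L=K$, so suppose that it is not.
The form $q(x)-uq(y)$ has at least $4r+2$ variables, and $4r+2>2^{r+1}$ for $r\leq2$.
Hence there is a non-zero pair $(x,y)$ with $q(x)=uq(y)$.
As $q$ is anisotropic, both $q(x)$ and $q(y)$ are non-zero.
Choose a two-dimensional subspace containing $x$ and $y$.
On this subspace, $q/q(y)$ is an anisotropic binary form representing $1$, so it is the norm form of a quadratic extension $L/K$.
It represents $u$ and becomes isotropic over $L$, as required.

The remaining case is $(r,p)=(2,1)$.
Here $K$ has transcendence degree $2$, so $q$ has a non-zero isotropic vector $e$ over $K$.
The induced form on $e^\perp/Ke$ has at least $3$ variables, and we apply the case $(r,p)=(1,1)$ to it.
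An isotropic vector of this form over $L$ spans, together with $e$, a line in $Q_L$.
\end{proof}

\subsection{Moving cycles into the fibres}

\begin{definition}
A \emph{quadric fibration in at least $d$ variables} is a closed subscheme $Z\subset\PP^m\times\PP^N$ with the following property.
For each point $b$ of the scheme $\PP^m$, the fibre $Z_b$ is a quadric in a linear subspace of $\PP^N_{\CC(b)}$ of dimension at least $d-1$.
\end{definition}

Write $\rho\colon Z\to\PP^m$ for the projection, and $H$ and $h$ for the hyperplane classes of $\PP^m$ and $\PP^N$.
For $z\in\CH_r(Z)$ and $0\leq p\leq r$, set
\[
d_p(z)=\deg(H^ph^{r-p}\cdot z).
\]
Let $\Fil_p\subset\CH_r(Z)$ be the subgroup generated by the subvarieties whose image under $\rho$ has dimension at most $p$.
Thus $\Fil_r=\CH_r(Z)$, and $d_p$ vanishes on $\Fil_{p-1}$.

\begin{theorem}\label{thm:fibration}
Let $r\in\{1,2\}$, let $m\geq r$, and let $Z$ be a quadric fibration over $\PP^m$ in at least $2r+1$ variables.
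Then
\[
d_p\colon\Fil_p/\Fil_{p-1}\to\ZZ
\]
is an isomorphism for $1\leq p\leq r$.
Consequently, the sequence
\[
0\to\Fil_0\to\CH_r(Z)\xrightarrow{(d_1,\dots,d_r)}\ZZ^r\to0
\]
is exact. If $m<r$, the same holds with $p$ ranging from $1$ to $m$ and with $\ZZ^m$ in place of $\ZZ^r$.
\end{theorem}

\begin{proof}
Fix $p$ with $1\leq p\leq\min(r,m)$.
Let $B\subset\PP^m$ be an irreducible subvariety of dimension $p$ with generic point $b$.
If $p=r$, then $Z_b$ is isotropic because $2r+1>2^r$.
In all cases, Lemma~\ref{lem:quadrics} therefore shows that
\[
\deg\colon\CH_{r-p}(Z_b)\to\ZZ
\]
is an isomorphism.
The closures in $Z$ of two rationally equivalent cycles on $Z_b$ differ in $\CH_r(Z)$ by a cycle lying over a proper closed subset of $B$.
Thus the closure of a cycle of degree $1$ on $Z_b$ gives a well-defined element $\theta(B)\in\Fil_p/\Fil_{p-1}$, and the closure of a cycle of degree $e$ gives $e\,\theta(B)$.
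Extending linearly, we obtain a surjection
\[
\theta\colon\{p\text{-cycles on }\PP^m\}\to\Fil_p/\Fil_{p-1}
\]
with $d_p(\theta(B))=\deg B$.
Since $\deg\colon\CH_p(\PP^m)\to\ZZ$ is an isomorphism, it remains to show that $\theta$ vanishes on rationally trivial cycles.

Let $\Sigma\subset\PP^m$ be an irreducible subvariety of dimension $p+1$ with function field $K$, and let $u\in K^\times$.
By Lemma~\ref{lem:norm}, we have $u=N_{L/K}(g)$ for a finite extension $L$ such that $Z_L$ contains an $(r-p)$-plane.
Choose a normal projective model $\nu\colon\Sigma'\to\Sigma$ of $L$ on which this linear space defines a morphism to the Grassmannian of $(r-p)$-planes in $\PP^N$.
The corresponding projective bundle $\alpha\colon P\to\Sigma'$ comes with a morphism $\beta\colon P\to Z$.

Let $E\subset\Sigma'$ be a prime divisor.
If $\dim\nu(E)<p$, then $\beta_*\alpha^*[E]$ lies in $\Fil_{p-1}$.
Otherwise, it is the closure of a cycle of degree $[\CC(E):\CC(\nu(E))]$ on the fibre over the generic point of $\nu(E)$.
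In both cases its class in $\Fil_p/\Fil_{p-1}$ is $\theta(\nu_*[E])$.
By \cite[Prop.~1.4]{Ful98}, we conclude that
\[
\theta(\dv u)=\theta(\nu_*\dv g)=\beta_*\alpha^*(\dv g)=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:planes}
Let $Z$ be as in Theorem~\ref{thm:fibration}.
Assume that $Z$ is smooth and irreducible of dimension $m+2r-1$, and that some closed fibre contains an $r$-plane.
Then every $z\in\CH_r(Z)$ with $d_0(z)=\dots=d_r(z)=0$ is a sum of differences of $r$-planes contained in fibres.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:fibration} gives $z\in\Fil_0$.
By Lemma~\ref{lem:quadrics}(3), this group is generated by $r$-planes and by the classes $h^{r-1}\cdot[Z_b]$, where $Z_b$ is a smooth quadric of dimension $2r-1$.
Each of the latter classes equals $h^{r-1}H^m$, which can be represented by a cycle on any closed fibre.
We choose a fibre containing an $r$-plane and apply Lemma~\ref{lem:quadrics}(3) again.
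Hence $z$ is an integral combination of $r$-planes in fibres, and its coefficients add up to $d_0(z)=0$.
\end{proof}

\begin{remark}
The restriction $r\leq2$ enters through the inequality $2r+1>2^r$.
It covers exactly the two cases that occur for Gushel--Mukai varieties.
\end{remark}

\section{The Griffiths group and torsion}\label{sec:griffiths}

We now return to a Gushel--Mukai variety $X$ of dimension $2r+2$.
We first show that its homologically trivial $r$-cycles form a divisible group, and then that the torsion in this group has finite exponent.

\subsection{Algebraic equivalence}

\begin{theorem}\label{thm:griffiths}
Every numerically trivial class in $\CH_r(X)$ is a sum of differences of $r$-planes parametrised by $F(X)$, and is algebraically trivial.
Furthermore, the cycle class map $\CH_r(X)\to H_{2r}(X,\ZZ)$ is surjective.
\end{theorem}

\begin{proof}
By Section~\ref{subsec:fibration}, $Z=\PP_X(\mathcal U)$ is a quadric fibration over $\PP^4$ in at least $2r+1$ variables.
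It is smooth and irreducible of dimension $2r+3$, and some fibre contains an $r$-plane by Proposition~\ref{prop:connected}.

Let $z\in\CH_r(X)$ be numerically trivial and set $z'=H\cdot\pi^*z$.
As $H$ has degree $1$ on the fibres of $\pi$, we have $\pi_*z'=z$.
The projection formula gives
\[
d_p(z')=\deg\bigl(\pi_*(H^{p+1})\cdot h^{r-p}\cdot z\bigr)=0
\]
for all $p$.
By Corollary~\ref{cor:planes}, $z'$ is a sum of differences of $r$-planes in fibres, and hence so is $z$.
These differences are algebraically trivial because $F(X)$ is connected.

For the second statement, note that an $r$-plane in a fibre has $d_0=1$ and $d_p=0$ for $p>0$.
Together with Theorem~\ref{thm:fibration}, this shows that $(d_0,\dots,d_r)$ maps $\CH_r(Z)$ onto $\ZZ^{r+1}$.
For $w\in\CH_r(Z)$ we have $\deg(h^r\cdot\pi_*w)=d_0(w)$.
If $r=2$, the relation $H^2-hH+c_2(\mathcal U)=0$ on $Z$ also gives
\[
\deg(c_2(\mathcal U)\cdot\pi_*w)=d_1(w)-d_2(w).
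\]
Thus $r$-cycles on $X$ take all possible integer values on the basis of $H^{2r}(X,\ZZ)$ from Theorem~\ref{thm:known}.
Since $H_{2r}(X,\ZZ)$ is the dual lattice, the claim follows.
\end{proof}

\subsection{Unique divisibility}

The next lemma combines the decomposition of the diagonal of Bloch--Srinivas, Paranjape and Laterveer with Roitman's theorem.
Arguments of this kind are well known, compare \cite{SY20,FT19}.

\begin{lemma}\label{lem:divisible}
Let $M$ be a smooth projective variety and let $r\geq1$.
Assume that $\CH_i(M)_\QQ$ injects into cohomology for $i<r$ and that $H_{2r+1}(M,\QQ)=0$.
Then $\CH_r(M)_\alg$ is uniquely divisible.
\end{lemma}

\begin{proof}
The group $\CH_r(M)_\alg$ is generated by images of Jacobians, so it is divisible.
Its torsion subgroup is then also divisible, and it suffices to show that this subgroup has finite exponent.

By \cite[Thm.~10.29]{Voi03}, there is an integer $e>0$ such that
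\[
e\Delta_M=\Gamma'+\Gamma''\quad\text{in }\CH^{\dim M}(M\times M).
\]
Here $\Gamma'$ is supported on $M\times R'$ with $\dim R'<r$, and $\Gamma''$ is supported on $R\times M$ with $R$ of pure codimension $r$.
Let $j\colon\widetilde R\to M$ be a resolution of $R$.
After replacing $e$ by a multiple, $\Gamma''$ is the push-forward of a cycle $\Gamma$ on $\widetilde R\times M$.
As $\Gamma'$ acts trivially on $r$-cycles, we obtain
\[
ez=\Gamma_*(j^*z)\quad\text{for all }z\in\CH_r(M).
\]

Now let $z$ be algebraically trivial and torsion.
Then $j^*z$ is a torsion zero-cycle on $\widetilde R$.
Its Albanese class is the image of the Abel--Jacobi invariant of $z$.
This invariant vanishes, since the intermediate Jacobian attached to $H_{2r+1}(M)$ is zero.
By Roitman's theorem \cite{Roi80}, the Albanese map is injective on torsion.
Hence $j^*z=0$ and $ez=0$.
\end{proof}

\begin{theorem}\label{thm:torsion}
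The group $\CH_r(X)_\hm$ is uniquely divisible, and
\[
\CH_r(X)\cong H_{2r}(X,\ZZ)\oplus\CH_r(X)_\hm .
\]
In particular, $\CH_r(X)$ is torsion-free and $\CH_r(X)/m\cong H_{2r}(X,\ZZ/m)$ for all $m\geq1$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:griffiths} gives $\CH_r(X)_\hm=\CH_r(X)_\alg$, and Lemma~\ref{lem:divisible} applies to $X$ by Theorem~\ref{thm:known}.
The cycle class map splits because it is a surjection onto a free abelian group.
The last assertions follow, as the homology of $X$ is torsion-free.
\end{proof}

\section{\texorpdfstring{Comparing $\CH_r(X)$ and $\CH_0(\tY)$}{Comparing the two Chow groups}}\label{sec:epw}

By Theorem~\ref{thm:torsion}, the group $\CH_r(X)_\hm$ is unchanged by tensoring with $\QQ$.
We may therefore identify it using correspondences with rational coefficients.

Fix a Lagrangian $A\subset\wedge^3V_6$ without non-zero decomposable vectors, and a general flag $V_4\subset V_5\subset V_6$.
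Then
\[
S=f^{-1}(\PP(V_4))
\]
is a smooth connected surface contained in the smooth locus of $\tY$.
Denote its inclusion by $j$.
We will compare both groups with $\CH_0(S)^-_\QQ$, using the following two results.

\begin{theorem}[{\cite[Thm.~1]{LMV26}}]\label{thm:lmv}
If $Y^{\geq3}$ is empty, then $j_*\colon\CH_0(S)^-_\QQ\to\CH_0(\tY)^-_\QQ$ is an isomorphism for every $V_4$ such that $S$ is a smooth surface.
\end{theorem}

\begin{theorem}[{\cite[Thm.~8.2]{FM24}}]\label{thm:partners}
Let $X$ and $X'$ be Gushel--Mukai varieties of dimension $4$ or $6$ with the same Lagrangian $A$.
Then their rational Chow motives in middle degree are isomorphic, up to the Tate twist that matches their weights.
\end{theorem}

\subsection{The incidence correspondence of planes}

The following is a version of the Prym construction for quadric bundles \cite{Bea77}.
For conic bundles over a threefold it is due to Shen \cite{She12}, and it is applied to general Gushel--Mukai fourfolds in \cite{LMV26}.

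\begin{proposition}\label{prop:prym}
Let $X$ be the sixfold with Lagrangian data $(V_6,V_5,A)$.
Then
\[
\CH_0(S)^-_\QQ\cong\CH_2(X)_{\hm,\QQ}.
\]
\end{proposition}

\begin{proof}
The variety $Z'=\rho^{-1}(\PP(V_4))$ is the blow-up of $X$ along the zero locus of a general section of $\mathcal U^\vee$.
This centre is a smooth intersection of two quadrics in $\PP^6$, so its rational Chow group of one-cycles is $\QQ$ by \cite{ELV97}.
The blow-up formula allows us to replace $X$ by $Z'$.

By \eqref{eq:planes}, the planes in the fibres of $Z'\to\PP(V_4)$ are parametrised by a $\PP^1$-bundle $F'\to S$.
Write $\Pi_s$ for any plane lying over $s\in S$.
Choose an irreducible surface in $F'$ that is generically finite over $S$, say of degree $e$.
Let $\Psi$ be $1/e$ times the push-forward to $S\times Z'$ of the universal plane over this surface.
This cycle is supported on $S\times_{\PP(V_4)}Z'$, and $\Psi_*(s)=[\Pi_s]$ for general $s$.

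For general $s$, the quadric containing $\Pi_s$ is a cone over $\PP^1\times\PP^1$, and $\Pi_s$ and $\Pi_{\iota s}$ belong to opposite rulings.
Their union is a hyperplane section of the cone, so
\begin{equation}\label{eq:linear}
\Psi_*(s+\iota s)=hH^3.
\end{equation}
By Corollary~\ref{cor:planes}, the group $\CH_2(Z')_\hm$ is generated by differences of planes.
These planes may be taken to be general, since any zero-cycle on $F'$ can be moved into a given dense open subset.
Hence $\Psi_*$ maps the zero-cycles of degree $0$ onto $\CH_2(Z')_{\hm,\QQ}$.
By \eqref{eq:linear} it kills the invariant ones, so its restriction to $\CH_0(S)^-_\QQ$ is already surjective.

Injectivity follows once we show that
\begin{equation}\label{eq:incidence}
\Psi^t_*\Psi_*(s)=s-\iota s
\end{equation}
for general $s$.
Let $\ell\subset\PP(V_4)$ be a general line through $b=f(s)$.
It is then a general line, so the fourfold $W=\rho^{-1}(\ell)$ is smooth and $f^{-1}(\ell)$ consists of twelve reduced points $s_i$.
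As $\Psi$ is supported on the fibre product, its restriction to $S\times W$ is $\sum_is_i\times\Pi_{s_i}$.
Therefore
\[
\Psi^t_*[\Pi_s]=\sum_i(\Pi_{s_i}\cdot\Pi_s)_W\,s_i .
\]
Only $s$ and $\iota s$ contribute, since the other planes lie in different fibres.
Two distinct planes in the same ruling of the cone $W_b$ meet only at the vertex, where their tangent spaces are complementary in that of $W$.
Hence $(\Pi_s\cdot\Pi_s)_W=1$.
On the other hand,
\[
\bigl(\Pi_s\cdot(\Pi_s+\Pi_{\iota s})\bigr)_W=\bigl(\Pi_s\cdot h\cdot[W_b]\bigr)_W=0,
\]
because $W_b$ can be moved to another fibre.
Thus $(\Pi_s\cdot\Pi_{\iota s})_W=-1$, which proves \eqref{eq:incidence}.
\end{proof}

\subsection{Singular double EPW sextics}

\begin{proposition}\label{prop:singular}
The map $j_*\colon\CH_0(S)^-_\QQ\to\CH_0(\tY)^-_\QQ$ is an isomorphism, whether or not $Y^{\geq3}$ is empty.
\end{proposition}

\begin{proof}
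The exceptional divisors of $\widehat Y\to\tY$ are smooth rational varieties, so we have $\CH_0(\widehat Y)\cong\CH_0(\tY)$ by \cite[Ex.~1.8.1]{Ful98}.
In particular, this group is generated by points in the smooth locus $\tY^\circ$.

Choose a smooth pointed curve $(B,0)$ and a family of Lagrangians $A_b$ without non-zero decomposable vectors, such that $A_0=A$ and $Y^{\geq3}$ is empty for $b\neq0$.
After replacing $B$ by an \'etale neighbourhood of $0$, the double EPW sextics form a flat projective family $\mathcal Y\to B$, see \cite{OG13,DK20b}.
Let $\mathcal Y^\circ$ be the smooth locus of this morphism.
After shrinking $B$, the preimage $\mathcal S\subset\mathcal Y$ of $\PP(V_4)$ is smooth over $B$ and contained in $\mathcal Y^\circ$.

An algebraic closure $K$ of $\CC(B)$ is isomorphic to $\CC$ as a field, so Theorem~\ref{thm:lmv} applies to $\mathcal S_K\subset\mathcal Y_K$.
In particular, each cycle $y-\iota y$ is rationally equivalent to a $\QQ$-cycle on $\mathcal S_K$.
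The Bloch--Srinivas argument \cite[Cor.~10.20]{Voi03} gives a correspondence $\Gamma\in\CH^2(\mathcal Y_K\times\mathcal S_K)_\QQ$ with
\begin{equation}\label{eq:right}
j_*\Gamma_*(y)=y-\iota y\quad\text{for all }y\in\mathcal Y_K(K).
\end{equation}
Composing $\Gamma$ with $\frac12(1-\iota)$, we may assume that it takes anti-invariant values.
The injectivity of $j_*$ then implies
\begin{equation}\label{eq:left}
\Gamma_*j_*(s)=s-\iota s\quad\text{for all }s\in\mathcal S_K(K).
\end{equation}

After a finite base change, $\Gamma$ extends to a cycle on the smooth variety $\mathcal Y^\circ\times_B\mathcal S$.
Restrict it to $\tY^\circ\times S$ and extend the result to a cycle $\Gamma_0$ on $\widehat Y\times S$.
This defines a homomorphism
\[
\Gamma_{0*}\colon\CH_0(\tY)_\QQ\cong\CH_0(\widehat Y)_\QQ\to\CH_0(S)_\QQ .
\]
Each point $y\in\tY^\circ$ lies on a section of $\mathcal Y^\circ$ over an \'etale neighbourhood of $0$, and this section can be chosen in $\mathcal S$ if $y\in S$.
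By functoriality of pullback, $\Gamma_{0*}(y)$ is the specialisation of the value of $\Gamma_*$ at the generic point of the section.
Specialisation commutes with proper push-forward \cite[Sec.~20.3]{Ful98}.
Hence \eqref{eq:right} and \eqref{eq:left} hold for $\Gamma_0$, for all $y\in\tY^\circ$ and $s\in S$.
The first identity shows that $j_*$ is surjective on anti-invariant cycles, and the second that it is injective.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:epw}
Let $X$ be a Gushel--Mukai variety of dimension $2r+2$, where $r\in\{1,2\}$, and let $\tY$ be its double EPW sextic.
Then
\[
\CH_r(X)_\hm\cong\CH_0(\tY)^-_\QQ\qquad\text{and}\qquad\CH_r(X)\cong\ZZ^r\oplus\CH_0(\tY)^-_\QQ .
\]
\end{theorem}

\begin{proof}
Let $A$ be the Lagrangian of $X$, and let $X'$ be the sixfold defined by $A$ and a general hyperplane in $V_6$.
Outside the middle degree, the motives of $X$ and $X'$ are sums of Tate motives \cite{FM24}, which carry no homologically trivial cycles.
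Applying Theorem~\ref{thm:torsion}, Theorem~\ref{thm:partners}, Proposition~\ref{prop:prym} and Proposition~\ref{prop:singular} in turn, we obtain
\[
\CH_r(X)_\hm\cong\CH_r(X)_{\hm,\QQ}\cong\CH_2(X')_{\hm,\QQ}\cong\CH_0(S)^-_\QQ\cong\CH_0(\tY)^-_\QQ .
\]
The second assertion follows from Theorem~\ref{thm:torsion}.
\end{proof}

\begin{remark}
The isomorphism above is induced by correspondences with rational coefficients.
These act on the integral group $\CH_r(X)_\hm$ because it is uniquely divisible.
We do not claim an isomorphism of integral Chow motives.
\end{remark}

\section*{Glossary of notation}

\begin{tabbing}
\hspace{3.3cm}\=\hspace{10.6cm}\=\kill
$X$ \> a Gushel--Mukai variety of dimension $n=2r+2$ \> \ref{sec:geometry}\\
$\mathcal U$, $h$ \> its tautological bundle and hyperplane class \> \ref{sec:geometry}\\
$(V_6,V_5,A)$ \> Lagrangian data \> \ref{subsec:data}\\
$f\colon\tY\to Y$ \> the double EPW sextic \> \ref{subsec:data}\\
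$\rho\colon Z\to\PP(V_5)$ \> the quadric fibration \> \ref{subsec:fibration}\\
$F(X)$ \> the scheme of $r$-planes in the fibres of $\rho$ \> \ref{sec:geometry}\\
$H$ \> the hyperplane class of the base of a quadric fibration \> \ref{sec:fibrations}\\
$\Fil_p$, $d_p$ \> the filtration on $\CH_r(Z)$ and the degree maps \> \ref{sec:fibrations}\\
$S$ \> a double hyperplane section of $\tY$ \> \ref{sec:epw}
\end{tabbing}

\end{document}
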